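# The Baer–Nunziato model is ill-posed for supersonic slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-pressure models of two-phase flow are used largely because their characteristic speeds are always real. We prove that in two and three dimensions they are nevertheless ill-posed when the slip velocity is supersonic. Smooth solutions can fail to exist even if one allows any fixed loss of derivatives. Perturbations that are small in every Sobolev norm can produce arbitrarily large pressure gradients in arbitrarily short times. This holds for every analytic equation of state and for the usual algebraic interfacial closures, with or without drag and pressure relaxation. The subsonic problem is well-posed, so the threshold is sharp.

## 1. Introduction

Single-pressure two-fluid models have complex characteristics. Two-pressure models [1, 15, 17] remove this defect, and the Baer–Nunziato model [1] is the standard one. Coquel, Hérard and Saleh [3] constructed a positive, entropy-satisfying scheme for it, intended for three-dimensional computations. Their scheme requires subsonic relative velocities, and they ask for an extension to sonic and supersonic flows. We show that in several dimensions there is an obstruction in the equations themselves.

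**Previous results.** The symbol loses an eigenvector at *resonance*, when an acoustic speed equals the interfacial speed [7]. Away from resonance, Coquel, Hérard, Saleh and Seguin [4] symmetrized the one-dimensional system, which gives local smooth solutions. See [9, 16] for extensions. Resonance is commonly excluded by assumption, as in [5].

In one dimension the resonant states form a hypersurface. In several dimensions every supersonic state has a resonant direction. To my knowledge, neither well-posedness nor ill-posedness of the nonlinear problem was known there.

A missing eigenvector does not decide the question: it may cost only one derivative, as in Theorem 6(c) below. The nonlinear ill-posedness theorems of Métivier [13], Lerner–Nguyen–Texier [12] and Ndoumajoud–Texier [14] do not apply. They need non-real characteristics at or just after the initial time.

For the model of [3], our results give the following.

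**Theorem 1.** *Consider the Baer–Nunziato model without source terms in dimension $d=2$ or $3$, with analytic equations of state. Let $U_*$ be any constant state with $|u_1-u_2|>c_1$.*

*(a) There are $t_n\to0$ and smooth solutions $U^n$ on $[0,t_n]\times\mathbb R^d$ such that $U^n(0)-U_*\to0$ in every Sobolev space and $\|\nabla p_1^n(t_n)\|_{L^\infty}\to\infty$.*

*(b) Let $m\le M<\frac54m-1$ be integers. There are compactly supported perturbations of $U_*$, arbitrarily small in $C^M$, for which no $C^m$ solution exists on any time interval. If $d=3$, non-existence is generic in an open set of $C^M$ data whose closure contains $U_*$.*

The allowed loss $M-m$ can be arbitrarily large.

**The mechanism.** A ripple of the volume fraction $\alpha_1$, with large wavenumber $\Lambda$, resonantly drives a sound wave in phase 1. The pressure of this wave acts on the background gradient $\nabla\alpha_1$ and shears phase 2. The shear transports $\alpha_1$ and reinforces the ripple. The complex growth rate $\varpi$ of this loop satisfies

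$$\varpi^3=-i\Lambda\,\frac{\rho_1c_1^3\,|\nabla^\perp\alpha_1|^2}{2\alpha_1\alpha_2\rho_2},$$

where $\nabla^\perp$ is the part of the gradient orthogonal to the wave vector. Pressure relaxation, or a weighted interfacial velocity, shortens the loop and raises the rate from $\Lambda^{1/3}$ to $\Lambda^{1/2}$.

**Methods.** In linear terms this is a failure of the Levi conditions, and our rescaling follows Ivrii and Petkov [10]. The form of the non-existence statement follows [13]. Testing a solution against wave packets is in the spirit of Jeong and Oh [11]. The exact solutions combine Grenier's high-order approximations [8] with weights resembling quasi-symmetrizers [6].

## 2. Models and results

Let $\alpha_1=\alpha\in(0,1)$ and $\alpha_2=1-\alpha$. For $k=1,2$ the equations are

$$\begin{aligned}
&\partial_t\alpha+u_I\cdot\nabla\alpha=S_0,\qquad \partial_t(\alpha_k\rho_k)+\operatorname{div}(\alpha_k\rho_ku_k)=\cdots,\\
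&\partial_t(\alpha_k\rho_ku_k)+\operatorname{div}(\alpha_k\rho_ku_k\otimes u_k)+\nabla(\alpha_kp_k)-p_I\nabla\alpha_k=\cdots,\\
&\partial_t(\alpha_k\rho_kE_k)+\operatorname{div}\big(\alpha_k(\rho_kE_k+p_k)u_k\big)-p_Iu_I\cdot\nabla\alpha_k=\cdots,
\end{aligned}$$

where the dots are source terms depending on the state. Let $\eta_k,T_k,c_k,e_k$ be the physical entropy, temperature, sound speed and internal energy. Put

$$w_k=u_k-u_I,\qquad D_k=\partial_t+u_k\cdot\nabla,\qquad \kappa_k=\rho_kc_k^2+\frac{p_I-p_k}{\rho_k}\frac{\partial p_k}{\partial e_k},\qquad J_k=\kappa_k-(p_k-p_I),$$

and $D_I=\partial_t+u_I\cdot\nabla$. For Lipschitz solutions the system is equivalent to

$$\begin{aligned}
&D_I\alpha=S_0,\\
&D_kp_k+\rho_kc_k^2\operatorname{div}u_k+\frac{\kappa_k}{\alpha_k}\,w_k\cdot\nabla\alpha_k=S_{p_k},\\
&D_ku_k+\frac{\nabla p_k}{\rho_k}+\frac{p_k-p_I}{\alpha_k\rho_k}\nabla\alpha_k=S_{u_k},\\
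&D_k\eta_k-\frac{p_k-p_I}{\alpha_k\rho_kT_k}\,w_k\cdot\nabla\alpha_k=S_{\eta_k}.
\end{aligned}\tag{1}$$

We write this as $\partial_tU+\sum_jA_j(U)\partial_jU=S(U)$, with $U=(\alpha,V_2,V_1)$ and $V_k=(p_k,u_k,\eta_k)$. The off-diagonal blocks of $A_j$ lie in the $\alpha$ column. The block diagonal part consists of a transport equation and two Euler systems, so it is Friedrichs symmetrizable.

**Assumptions.** All coefficients and sources are real analytic on a connected open set $\Omega$ of states, on which $\rho_k,c_k,T_k>0$. We take $u_I=\beta u_1+(1-\beta)u_2$, with $\beta,p_I,S_0$ independent of the velocities. The other sources are arbitrary. We treat three classes and attach an integer $r$ to each.

- **(BN)** $u_I=u_2$, $p_I=p_1$ and $S_0\equiv0$. Here $r=3$.
- **(BNR)** $u_I=u_2$, $p_I=p_1$ and $\partial S_0/\partial p_1\not\equiv0$, as for pressure relaxation. Here $r=2$.
- **(G)** $0<\beta<1$, and none of $J_1$, $J_2$, $\beta c_1-(1-\beta)c_2$ vanishes identically. Here $r=2$.

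The conditions on $J_k$ hold if $p_I$ lies between $p_1$ and $p_2$ and $\Omega$ contains a state with $p_1=p_2$. Thus (G) includes the mass-weighted closures of [2, 17].

A state is *subsonic* if $|w_k|<c_k$ for both $k$, and *supersonic* if $|w_k|>c_k$ for some $k$. Exchanging the phases in class (G), we may take this $k$ to be 1.

Data and solutions take values in compact subsets of $\Omega$, and $C^M$ denotes functions with bounded continuous derivatives up to order $M$. A datum is *uniformly analytic* if it has a bounded holomorphic extension to a strip $|\operatorname{Im}x|<\varrho$. By the Cauchy–Kovalevskaya theorem it then has a solution that is bounded and holomorphic for small $|t|$ and $|\operatorname{Im}x|$.

**Definition.** Let $U_0$ be a $C^3$ datum. Let $\bar U$ be a local analytic solution whose datum has the same 2-jet as $U_0$ at $x_0$. We call $x_0$ a *grazing point* of $U_0$ if there is a real analytic solution $\varphi$ of $\partial_t\varphi+\bar u_I\cdot\nabla\varphi=0$, with $\omega=\nabla\varphi(0,x_0)$ of unit length, such that:

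1. $g:=\bar w_1\cdot\nabla\varphi-\bar c_1|\nabla\varphi|$ is $O\big((|t|+|x-x_0|)^r\big)$.
2. At $x_0$ we have $J_1\ne0$ and $\mu\neq0$, and in class (G) also $\beta c_1\ne(1-\beta)c_2$.

To define $\mu$, let $R_0$ be the vector with $(p_1,u_1)$ components $(1,-\omega/(\rho_1c_1))$ and all other components zero. With $d_U$ the differential in the state,

$$\mu=\begin{cases}(d_Uu_I\,R_0)\cdot\nabla\alpha-d_US_0\,R_0,&r=2,\\[1mm]
\nabla^\perp\alpha\cdot\Big(\dfrac{\nabla\alpha}{\alpha_2\rho_2}-d_US_{u_2}R_0\Big),&r=3.\end{cases}$$

These conditions involve only the 2-jet of $U_0$ and the 3-jet of $\varphi_0=\varphi(0,\cdot)$. The grazing point is *stable* if every datum sufficiently $C^3$-close to $U_0$ also has a grazing point.

**Theorem 2 (grazing points).** *Let $d\in\{2,3\}$ and let $U_*$ be supersonic. There are polynomials $P_n$ of degree at most 3, with $P_n(0)\to U_*$, such that every datum with 3-jet $P_n$ at $x_0$ has a grazing point at $x_0$. This point is stable if $(d,r)\ne(2,3)$. If $S\equiv0$, the coefficients of $P_n-U_*$ tend to zero.*

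So any smooth datum that is supersonic somewhere acquires a grazing point after a uniformly small change in a small ball.

**Theorem 3 (non-existence).** *Let $m\le M<\frac54m-1$ be integers, and let $U_0\in C^M$ have a grazing point $x_0$. Let $\mathcal B$ be the Banach space of scalar $f\in C^M$, supported in $|x-x_0|\le1$, with zero $M$-jet at $x_0$.*

*For all $f\in\mathcal B$ outside a meagre set, the datum obtained by adding $f$ to $\alpha$ has no $W^{m,\infty}$ solution on $[0,T]\times B(x_0,T)$ for any $T>0$.*

*Moreover, in any open set of $C^M$ data having grazing points, the data that admit a $W^{m,\infty}$ solution on some $[0,T]\times\mathbb R^d$ form a meagre set.*

**Theorem 4 (instability).** *Let $\bar U$ be the analytic solution of a uniformly analytic datum with a grazing point $x_0$.*

*(a) There are $t_n\to0$ and solutions $U^n\in\bar U+C^\infty([0,t_n];H^\infty)$ with $U^n(0)-\bar U(0)\to0$ in $H^\infty$ and $|\nabla p_1^n(t_n,x_0)|\to\infty$.*

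*(b) For all $m,N\in\mathbb N$ and $\theta>0$ there are $t_n\to0$ and solutions $U^n$, bounded in $C^m([0,t_n]\times\mathbb R^d)$, such that*

$$\frac{\|U^n(t_n)-\bar U(t_n)\|_{L^1(B(x_0,1))}}{\|U^n(0)-\bar U(0)\|_{H^N}^{\theta}}\to\infty .$$

Theorem 1 follows from these. For (a), apply Theorem 4(a) to the data $U_*+e^{-|x|^4}(P_n-U_*)$ and take a diagonal sequence. For (b), use a compactly supported cutoff instead and apply Theorem 3.

**Corollary 5.** *Let $\bar U$ be as in Theorem 4, and let $m\geq1$.*

*(a) If the grazing point is stable, every $H^\infty$ neighbourhood of $\bar U(0)$ contains a datum for which local existence or uniqueness of $W^{m,\infty}$ solutions fails.*

*(b) Fix $N$ and $p,q>0$. No numerical method that receives the datum with an $H^N$ error of at most $\Delta x^q$ can guarantee an $L^\infty_tL^1_{\rm loc}$ error $O(\Delta x^p)$, uniformly over bounded sets of $C^m$ solutions on their intervals of definition.*

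The last theorem shows that the sonic threshold is sharp, and explains why the problem is not seen in the one-dimensional model of [3]. It is stated on the torus. Part (a) is the expected extension of [4].

**Theorem 6.** *Let $m>d/2+1$ be an integer.*

*(a) Every everywhere subsonic $H^m$ datum has a unique local solution in $C_tH^m$.*

*(b) Let $d\ge2$. Among the $H^m$ data that are supersonic somewhere, those with a local solution in $L^\infty_tH^m$ form a meagre set.*

*(c) Let $d=1$, in class (BN) with $S\equiv0$. Every datum with $\alpha\in H^{m+1}$ and $V_1,V_2\in H^m$, resonant or not, has a unique local solution that is continuous in time in these spaces.*

From now on $x_0=0$.

## 3. Proof of Theorem 2

Define

$$G_0(t,x,\xi)=w_1\cdot\xi-c_1|\xi|,\qquad \mathcal D=D_I-\sum_j(\xi\cdot\partial_ju_I)\,\partial_{\xi_j},\qquad G_i=\mathcal D^iG_0 .$$

Since $D_I\partial_j\varphi=-\partial_ju_I\cdot\nabla\varphi$, we have $D_I^ig=G_i(t,x,\nabla\varphi)$. We evaluate the $G_i$ at $t=0$ and eliminate time derivatives using (1). For $i=1,2$, $G_i$ then depends on the $i$-jet of the datum and is affine in its derivatives of order $i$. Each $G_i$ is homogeneous of degree one in $\xi$. Condition 1 becomes

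$$G_i(x,\nabla\varphi_0(x))=O(|x|^{r-i}),\qquad 0\le i<r.\tag{2}$$

By analyticity, an arbitrarily small change of $U_*$ makes $J_1\neq0$, as well as $\partial_{p_1}S_0\ne0$ in class (BNR) and $\beta c_1\ne(1-\beta)c_2$ in class (G). Choose orthonormal coordinates in which $w_1=c_1\mathbf e_1+v\mathbf e_2$ at $U_*$, with $v>0$. Then

$$G_0(0,\mathbf e_1)=0,\qquad \nabla_\xi G_0(0,\mathbf e_1)=v\mathbf e_2 .$$

Components of the data not specified below equal those of $U_*$.

**Case $r=2$.** To obtain (2) it suffices to have $G_0=G_1=0$ and $\nabla_\xi G_0\ne0$ at one point. Indeed, one can then choose the Hessian $Q$ of $\varphi_0$ so that $Q\nabla_\xi G_0=-\nabla_xG_0$. Take

$$\alpha=\alpha^*+a\cdot x,\qquad u_k=u_k^*+(f_1x_2+f_2x_2^2)\,\mathbf e_1\quad(k=1,2).$$

In class (BNR), $\mu=-\partial_{p_1}S_0\ne0$. In class (G),

$$d_Uu_I\,R_0=-\frac{\beta}{\rho_1c_1}\mathbf e_1+(\partial_{p_1}\beta)(u_1-u_2)\ne0,$$

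because $\mathbf e_1$ and $u_1-u_2$ are independent. So $\mu\ne0$ for some arbitrarily small $a$.

The shear is divergence free, so it does not affect $D_I$ of the thermodynamic variables at the origin. It contributes $-vf_1\mathbf e_1$ to $D_Iw_1$, and $-vf_1$ through the second term of $\mathcal D$. Hence

$$G_1(0,\mathbf e_1)=-2vf_1+O(|a|+|S(U_*)|),$$

where the last term is independent of $f_1,f_2$. Choose $f_1$ to make this vanish.

By the same computation, the Jacobian determinant of $(G_0,G_1)$ with respect to $(\xi_2,x_2)$ is affine in $f_2$, with slope $-4v^2$. It is therefore nonzero for some arbitrarily small $f_2$. The zero is then nondegenerate and persists under $C^3$-small changes of the datum. Condition 2 is open, so the grazing point is stable.

**Case $r=3$, $d=2$.** Take $\varphi_0=x_1$ and

$$\alpha=\alpha^*+ax_2,\qquad p_2=p_2^*+x_1(f_0+f\cdot x),\qquad u_2=u_2^*+f'x_1x_2\,\mathbf e_2 ,$$

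with $f\in\mathbb R^2$. For small $a\neq0$ we have $\mu\ne0$. Moreover $G_0(x,\mathbf e_1)\equiv0$, and (1) gives

$$G_1(x,\mathbf e_1)=\rho_2^{-1}\partial_1p_2+\Phi(U_0(x),a)$$

for an analytic function $\Phi$. Choose $f_0$ so that this vanishes at $0$, and then $f$ so that its gradient vanishes at $0$. Neither choice involves $f'$.

Second derivatives of $u_2$ enter $G_2$ only through

$$D_2(\rho_2^{-1}\xi\cdot\nabla p_2)=-c_2^2\,\xi\cdot\nabla\operatorname{div}u_2+\cdots.$$

So $G_2(0,\mathbf e_1)$ equals $-c_2^2f'$ plus terms independent of $f'$, and we choose $f'$ to make it vanish. This proves (2). If $S\equiv0$, the parameters $f_0,f,f'$ tend to zero with $a$.

**Case $r=3$, $d=3$.** Put $G_*=\nabla_\xi G_0\cdot\nabla_xG_1-\nabla_xG_0\cdot\nabla_\xi G_1$. Suppose that at some point

$$G_0=G_1=G_2=G_*=0,\qquad \nabla_\xi G_0\text{ and }\nabla_\xi G_1\text{ are independent}.\tag{3}$$

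The identity $G_*=0$ is exactly the compatibility condition for a symmetric $Q$ with $Q\nabla_\xi G_i=-\nabla_xG_i$ for $i=0,1$. Take this $Q$ as the Hessian of $\varphi_0$. A nonzero directional derivative maps cubic forms onto quadratic forms. So the cubic part of $\varphi_0$ can be chosen to cancel the quadratic part of $G_0(x,\nabla\varphi_0)$. Thus (3) implies (2) at that point.

First let $S\equiv0$. By Galilean invariance assume $u_2^*=0$. With $\alpha$ constant the phases decouple. The field

$$u=(x_3+x_2^3)\,\mathbf e_1+\nabla\Psi,\qquad p=-\rho_2\partial_t\Psi,\qquad \Psi=x_1x_3\Big(t^2+\frac{x_1^2}{3c_2^2}\Big)$$

solves the linearized Euler equations of phase 2. Take the datum $u_2=a\,u(0,\cdot)$. Put $X=(u_1^*-c_1\xi/|\xi|)\cdot\nabla_x$ and $H=(\partial_t+X)(u\cdot\xi)$. Then

$$(G_1,G_2,G_*)=-a\,(H,\ \partial_tH,\ XH)+O(a^2).$$

Restrict to $t=0$, $x_1=0$, $\xi_1=1$. As $a\to0$, the map $(G_0,-G_1/a,-G_2/a,-G_*/a)$ converges locally in $C^1$ to

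$$(v\xi_2,\ -c_1\xi_3,\ 2x_3,\ 6v^2x_2)+O(|(\xi_2,\xi_3,x_2,x_3)|^2).$$

Hence for small $a\ne0$ it has a nondegenerate zero near the origin, at which (3) holds. This zero persists under $C^3$-small changes of the datum. Add a very small multiple of $x_2$ to $\alpha$ to get $\mu\ne0$, and take the 3-jet at the resulting stable grazing point.

For general $S$, the same zero persists for the source $\ell S$ when $\ell>0$ is small. Rescaling the datum to $U_0(x/\ell)$ gives a stable grazing point for the source $S$. ∎

## 4. Normal form and formal solutions

Let $\bar U,\varphi$ be as in the definition of a grazing point, and write $z=(t,x)$. For small $h>0$ put

$$\varepsilon=h^4,\qquad \Lambda=\varepsilon^{-r},\qquad \delta=h\varepsilon^{r-1},\qquad s=t/\varepsilon,\qquad y=x/h^3 .$$

### 4.1 Rescaling

Fix $\nu\in(0,1]$. In the blocks $(\alpha,V_2,V_1)$ let

$$W=\operatorname{diag}\big((\nu\varepsilon)^{1-r},\ (\nu\varepsilon)^{2-r}I,\ I\big).$$

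If $r=2$, let $\Gamma=I$. If $r=3$, let $\Gamma(z)$ be the matrix that adds $(\bar p_2-\bar p_1)/\bar\alpha_2$ times the $\alpha$ component to the $p_2$ component. By (1), conjugation by $\Gamma$ then removes the $(V_2,\alpha)$ block of $A_j(\bar U)$ and changes nothing else.

Substitute $U=\bar U+\delta\,\Gamma W^{-1}Z$ in (1) and multiply by $\varepsilon\delta^{-1}W\Gamma^{-1}$. We claim that the result is

$$\mathcal L_0Z=h\,\mathcal N(Z),\tag{4}$$

where

$$\mathcal L_0=\varepsilon\Big(\partial_t+\sum_jA_j^0\partial_j\Big)+\Lambda^{-1}\sum_jb_j\partial_j+B,\qquad
\mathcal N(Z)=\sum_jC_j(h,z,Z)\,\Lambda^{-1}\partial_jZ+C_0(h,z,Z),$$

and the coefficients have the following properties.

- $A^0_j(z)$ is the block diagonal part of $A_j(\bar U)$.
- $b_j(z)$ is $\nu^{r-1}$ times the off-diagonal part of $\Gamma^{-1}A_j(\bar U)\Gamma$.
- Let $\bar B(z)$ be the zeroth-order coefficient of the linearization of (1) at $\bar U$. If $r=2$, $\nu B$ consists of the $(\alpha,V_2)$ and $(\alpha,V_1)$ blocks of $\bar B$. If $r=3$, it consists of the $(\alpha,V_2)$ and $(V_2,V_1)$ blocks.
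- The $C_j$ vanish at $Z=0$. They are holomorphic and bounded for $Z$ in any bounded set, provided $|h|$ is small. Their Taylor coefficients in $h$ are polynomials in $Z$.

To check this, note that conjugation by $W$ multiplies the blocks below the diagonal by nonnegative powers of $\nu\varepsilon$. The blocks kept in $B$ are multiplied by $(\nu\varepsilon)^{-1}$. The only worse factor occurs in the $(\alpha,V_1)$ block when $r=3$. That block vanishes, because $\partial_t\alpha+u_2\cdot\nabla\alpha=0$ does not involve $V_1$. All remaining linear zeroth-order terms are therefore $O(\varepsilon)$.

The matrices $\Gamma^{-1}(A_j(U)-A_j(\bar U))\Gamma$ are block lower triangular and $O(\delta)$. They contribute the factor $\varepsilon\delta=h\Lambda^{-1}$. The other nonlinear terms carry a factor $O(\varepsilon\delta|W|)=O(h\varepsilon)$. Finally, each further power of $Z$ comes with a factor $\delta$. This proves the claim.

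### 4.2 The unstable eigenvalue

The matrix $P(z)=\partial_t\varphi+\sum_jA_j^0\partial_j\varphi$ is analytically diagonalizable near $0$. Its eigenvalues are $0$ (for $\alpha$), $\bar w_k\cdot\nabla\varphi$, and $\bar w_k\cdot\nabla\varphi\pm\bar c_k|\nabla\varphi|$.

In class (G), $w_2\cdot\omega=-\beta c_1/(1-\beta)$ at the origin, which differs from $0$ and $\pm c_2$. In the other classes $w_2\equiv0$. Hence

$$\text{every eigenvalue of }P\text{ that vanishes at }z=0\text{ is }O(|z|^r).\tag{5}$$

Let $\Pi$ be the spectral projector onto $\ker P(0)$. This kernel has coordinates $(a,\zeta,\pi)$:

- $a$ is the $\alpha$ component.
- $\zeta$ consists of the $\eta_2$ component and the part of the $u_2$ component orthogonal to $\omega$. It is absent in class (G).
- $\pi$ is the coefficient of $R_0$.

The $\pi$ coordinate of $\Pi Z$ is $\frac12(Z_{p_1}-\rho_1c_1\,\omega\cdot Z_{u_1})$. Put

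$$K=-\Pi\Big(i\sum_j\omega_jb_j(0)+B(0)\Big)\Big|_{\ker P(0)},\qquad \mathsf b=\frac{c_1J_1}{2\alpha}\ne0 .$$

Reading off the coefficients from (1), we find

$$K(a,\zeta,\pi)=\begin{cases}-\big(\nu^{-1}(\mu\pi+B'\zeta),\ 0,\ i\nu\mathsf b\,a\big),&r=2,\\
-\big(\nu^{-1}B'\zeta,\ \nu^{-1}B''\pi,\ i\nu^2\mathsf b\,a\big),&r=3,\end{cases}$$

with a linear form $B'$ and a vector $B''$. For $r=3$, $B'\zeta$ is the scalar product of $\nabla\alpha$ with the velocity part of $\zeta$. The velocity part of $B''$ is the projection on $\omega^\perp$ of $\nabla\alpha/(\alpha_2\rho_2)-d_US_{u_2}R_0$. So $B'B''=\mu$.

In both cases the nonzero eigenvalues of $K$ are the roots of

$$\lambda^r=(-1)^r\,i\,\mathsf b\,\mu .$$

Since $\mathsf b\mu$ is real and nonzero, we can fix a root with $\operatorname{Re}\lambda>0$. It does not depend on $\nu$. By the formulas for $K$, we can normalize a right eigenvector $R$ to have $p_1$ component 1, and a left eigenvector $l=l\,\Pi$ to have $\alpha$ component 1.

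### 4.3 Formal solutions

Let $\mathcal Y$ be a space of smooth scalar functions of $y$, closed under differentiation and multiplication by polynomials. For $n\in\mathbb Z$ and $\vartheta\in\mathbb C$, consider formal series

$$e^{in\Lambda\varphi+\vartheta s}\sum_{j\ge0}h^jY_j(s,y),\tag{6}$$

where the components of $Y_j$ are polynomials in $s$ with coefficients in $\mathcal Y$. Operators act on these series by Taylor expansion of their coefficients in $z=(h^4s,h^3y)$.

**Lemma 7.** *Let $\mathcal L=\mathcal L_0+hC(h,z)$ with $C$ an analytic matrix, and let $\mathcal L^T$ be its formal transpose.*

*(a) $\mathcal L$ has a $\mathbb C[[h]]$-linear right inverse on the series (6).*

*(b) For $\chi\in\mathcal Y$, the equation $\mathcal LY=0$ has a formal solution with leading term $e^{i\Lambda\varphi+\lambda s}\chi R$. The equation $\mathcal L^T\psi=0$ has one with leading term $e^{-i\Lambda\varphi-\lambda s}\chi\,l$.*

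*Proof.* On the amplitude of $e^{in\Lambda\varphi}$, the operator $\mathcal L$ acts as

$$in\,\varepsilon^{1-r}P(z)+\partial_s+in\sum_j\omega_jb_j(0)+B(0)+O(h).$$

Suppose $n\ne0$. Pass to an analytic eigenbasis of $P$; derivatives of the basis contribute $O(h)$. Multiply by $\varepsilon^{r-1}$ each row whose eigenvalue is nonzero at $0$. In the other rows, (5) shows that the first term is $O(h^{4-4r+3r})=O(h)$.

The operator is now a power series in $h$. Its leading term sends $Y$ to the pair

$$inP(0)(I-\Pi)Y,\qquad \partial_s\Pi Y+\Pi\Big(in\sum_j\omega_jb_j(0)+B(0)\Big)Y.$$

This is triangular. Its first diagonal block is an invertible matrix. The second is $\partial_s$ plus a constant matrix, which maps $e^{\vartheta s}$ times polynomials onto the same space. So the leading term has a right inverse, and a Neumann series gives (a). For $n=0$ the leading term is $\partial_s+B(0)$, and the same argument applies.

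For $n=1$ the leading term annihilates $e^{\lambda s}\chi R$, and the right inverse determines the correctors. On the amplitude of $e^{-i\Lambda\varphi}$, the operator $\mathcal L^T$ has the same form as $\mathcal L$ for $n=1$, with transposed matrices and with $-\partial_s$ in place of $\partial_s$. Its leading term annihilates $e^{-\lambda s}\chi\,l$. ∎

Since $\varepsilon^{1-r}\le h^{-8}$, truncating a formal solution after $h^J$ leaves a formal error $O(h^{J-7})$.

## 5. Proof of Theorem 3

Let $\bar U$ be the analytic solution whose datum is the Taylor polynomial of $U_0$ of degree $m$ at $0$. Take $\nu=1$. Let $L$ be the linearization of (1) at $\bar U$. The operator $\mathcal L=\varepsilon W\Gamma^{-1}L\,\Gamma W^{-1}$ has the form required in Lemma 7.

Fix a real nonzero $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, and let $\mathcal Y$ be the smooth functions supported in $\operatorname{supp}\chi$. Let $\psi$ be the formal solution of $\mathcal L^T\psi=0$, truncated at a large order $J$. For $0\le s\le1/h$ we have $|z|\le Ch^3$ on its support. The factor $e^{-\lambda s}$ absorbs polynomials in $s$, so Taylor's formula gives $\mathcal L^T\psi=O(h^{J-7})$ there. At $s=1/h$, $\psi$ is exponentially small.

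Define the linear functional

$$I_h(v_0)=\varepsilon^{r-1}h^{-3d}\int (W\Gamma^{-1}v_0)\cdot\psi(0,x)\,dx .$$

**A solution forces $I_h$ to be small.** Suppose the datum perturbed by $f\in\mathcal B$ has a local $W^{m,\infty}$ solution $U$. The equation determines all space-time derivatives of $U$ of order less than $m$ at the origin. Hence $v=U-\bar U$ satisfies

$$|\partial^\gamma v|\le C|z|^{m-|\gamma|},\qquad |\gamma|\le m.$$

We have $Lv=Q$, where $Q=\sum_jQ_j(z,v)\partial_jv+Q_0(z,v)$ with smooth $Q_j=O(|v|)$ and $Q_0=O(|v|^2)$. Therefore

$$|\partial_x^\gamma Q|\le C|z|^{2m-1-|\gamma|},\qquad|\gamma|\le m-1.$$

With $Z=W\Gamma^{-1}v$,

$$\frac d{ds}\int Z\cdot\psi\,dx=\int\big(\varepsilon W\Gamma^{-1}Q\cdot\psi-Z\cdot\mathcal L^T\psi\big)\,dx.$$

In the first term, integrate by parts $m-1$ times against $e^{-i\Lambda\varphi}$, using $\nabla\varphi\ne0$. Each step gains a factor $(\Lambda h^3)^{-1}$. This term is thus bounded by

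$$C\varepsilon^{2-r}h^{3d}\,\Lambda^{1-m}h^{3m}\,(1+s)^Ce^{-s\operatorname{Re}\lambda}.$$

Integrate over $0\le s\le1/h$, with $J$ large. Since $h^3\le\Lambda^{-1/4}$, we obtain

$$I_h(v(0))=O(\Lambda^{1-5m/4})\qquad\text{as }h\to0.\tag{7}$$

**Most data violate (7).** Identify $f\in\mathcal B$ with a perturbation of the $\alpha$ component. Then

$$I_h(f)=h^{-3d}\int_{h^3\operatorname{supp}\chi} f\,e^{-i\Lambda\varphi_0}\big(\chi(x/h^3)+O(h)\big)\,dx.$$

The functions $f_h=\Lambda^{-M}\chi(x/h^3)\cos(\Lambda\varphi_0)$ are bounded in $\mathcal B$. Since $\Lambda h^3\to\infty$,

$$I_h(f_h)=\Lambda^{-M}\Big(\tfrac12\int\chi^2+o(1)\Big).$$

As $M<\frac54m-1$, the functionals $\Lambda^{5m/4-1}I_h$ are unbounded on $\mathcal B$ as $h\to0$. By the Banach–Steinhaus theorem, the subspace on which they stay bounded is meagre. By (7), any two perturbations admitting solutions differ by an element of this subspace. This proves the first assertion.

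For the second, exhaust $\Omega$ by compact sets $\Omega_n$. Let $\mathcal F_n$ be the set of data having a solution on $[0,1/n]\times\mathbb R^d$, with values in $\Omega_n$ and $W^{m,\infty}$ norm at most $n$. It is closed by the Arzelà–Ascoli theorem. By the first assertion, no datum with a grazing point is interior to it. ∎

## 6. Proof of Theorem 4 and Corollary 5

Replace $\varphi_0$ by $\omega\cdot x+e^{-|x|^4}\tilde\varphi_0$, where $\tilde\varphi_0$ is the sum of its quadratic and cubic Taylor terms. Then the derivatives of $\varphi$ and the coefficients of (4) are bounded and holomorphic on a fixed complex neighbourhood $|t|,|\operatorname{Im}x|<\varrho$.

We will choose constants $\sigma,\nu,\Theta,L_0,J$ in this order, and then let $h\to0$. Put $s_*=L_0\log(1/h)$. We work on $0\le s\le s_*$.

### Step 1: an approximate solution

For $A\in\mathbb C$ with $|A|\le1$, let

$$\mathcal E=A\exp\big(i\Lambda\varphi+\lambda(s-s_*)-y\cdot y\big),$$

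and let $\mathcal E^*$ be the holomorphic extension of its complex conjugate. Let $\mathcal I$ be the space of vector polynomials in $(s,y,\mathcal E,\mathcal E^*)$ that vanish when $\mathcal E=\mathcal E^*=0$.

The map $\mathcal N$ preserves $\mathcal I[[h]]$. Apply Lemma 7 to the coefficient of each monomial $\mathcal E^j(\mathcal E^*)^{j'}$, with

$$n=j-j',\qquad \vartheta=j\lambda+j'\bar\lambda,\qquad \mathcal Y=e^{-(j+j')y\cdot y}\,\mathbb C[y].$$

This gives a right inverse of $\mathcal L_0$ on $\mathcal I[[h]]$. Since $\mathcal L_0$ is real, we may take it to preserve real series. The lemma also gives a real null series $Z^{\rm lin}$ with leading term $Z_0=\mathcal ER+\mathcal E^*\bar R$.

The equation $Z=Z^{\rm lin}+h\mathcal L_0^{-1}\mathcal N(Z)$ now determines, order by order, a real formal solution $\sum h^jZ_j$ of (4). The polynomials $Z_j\in\mathcal I$ do not depend on $A$ or $s_*$. Put

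$$Z^a=\sum_{j\le J}h^jZ_j,\qquad \mathrm{Res}=\mathcal L_0Z^a-h\mathcal N(Z^a).$$

We estimate these on the strips

$$\Sigma_s=\{\max_j|\operatorname{Im}x_j|\le2\tau(s)\},\qquad \tau(s)=\Lambda^{-1}\big(1+\sigma(s_*-s)\big).$$

There $|\operatorname{Im}\varphi|\le C_1\tau$, with $C_1$ depending only on $\varphi$, and $|\operatorname{Im}y|\le1$. Choose $\sigma=\operatorname{Re}\lambda/C_1$. Then

$$|\mathcal E|+|\mathcal E^*|\le Ce^{-|y|^2}\quad\text{on }\Sigma_s.$$

For $j\geq1$ the term $h^jZ_j$ is $O(h(1+s_*)^C)=o(1)$, and so is its gradient divided by $\Lambda$. Hence $Z^a$ and $\Lambda^{-1}\nabla Z^a$ are bounded on $\Sigma_s$ by a constant $C_\nu$, independent of $L_0$ and $J$ once $h$ is small.

Regard $h^8\,\mathrm{Res}$ as a function of the independent variables $(h,s,y,\mathcal E,\mathcal E^*)$. It vanishes to order $J+1$ at $h=0$. Its derivative of order $J+1$ in $h$ is bounded by $C(1+s+|y|)^C(|\mathcal E|+|\mathcal E^*|)$. By Taylor's formula, for small $h$,

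$$|\mathrm{Res}|\le h^{J-8}e^{-|y|^2/2}\quad\text{on }\Sigma_s.\tag{8}$$

### Step 2: a linear estimate

Use the $L^2(\mathbb R^d)$ norm defined by the Friedrichs symmetrizer of the $A_j^0$, and set

$$\|f\|=\sum_{\gamma\in\mathbb N^d}\sum_{|\gamma'|\le d}\frac{\tau^{|\gamma|}}{\gamma!}\Lambda^{-|\gamma'|}\|\partial^{\gamma+\gamma'}f\|_{L^2},\qquad \|f\|_1=\sum_j\|\Lambda^{-1}\partial_jf\|.$$

Leibniz's rule, Cauchy's estimates with $\tau\ge\Lambda^{-1}$, and the algebra property of $H^d$ give

$$\|Ff\|\le C\sup_{\Sigma_s}|F|\,\|f\|\quad(F\text{ holomorphic}),\qquad \|f\tilde f\|\le C\Lambda^{2d}\|f\|\,\|\tilde f\|.\tag{9}$$

Cauchy's estimates and (8) also give $\|\mathrm{Res}\|\le Ch^{J-8}$.

Let $w$ solve the symmetrizable system

$$\Big(\partial_s+\varepsilon\sum_jA_j^0\partial_j\Big)w=f,\qquad w(0)=0.$$

Apply the $L^2$ energy estimate to each derivative of $w$ and sum. Differentiating $\tau$ produces $-\sigma\|w\|_1$. In each commutator at least one derivative falls on $A_j^0$, which is analytic on a fixed strip. This gains a factor $C\tau$. Hence

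$$\frac d{ds}\|w\|+\sigma\|w\|_1\le C\varepsilon\|w\|+C\varepsilon\Lambda\tau\|w\|_1+\|f\|.$$

To justify the summation, one first sums over $|\gamma|\le n$ and then lets $n\to\infty$ in the integrated inequality. Since $\varepsilon\Lambda\tau=O(\varepsilon\log(1/h))$, we get for $\Theta\ge1$ and small $h$

$$[w]:=\sup_se^{-\Theta s}\|w\|+\int_0^{s_*}e^{-\Theta s}\big(\sigma\|w\|_1+\Theta\|w\|\big)ds\le3\int_0^{s_*}e^{-\Theta s}\|f\|\,ds.\tag{10}$$

### Step 3: an exact solution

The function $Z^a+w$ solves (4) if $w$ solves the system of Step 2 with

$$f=f(w):=-\Lambda^{-1}\sum_jb_j\partial_jw-Bw+h\big(\mathcal N(Z^a+w)-\mathcal N(Z^a)\big)-\mathrm{Res}.$$

Expand $C_j(h,z,Z^a+w)$ in powers of $w$ and use (9). If $\|w\|,\|\tilde w\|\le h\Lambda^{-2d}$, then

$$\|f(w)-f(\tilde w)\|\le(C\nu+C_\nu h)\|w-\tilde w\|_1+C_\nu\Big(1+\Lambda^{2d}\big(\|w\|_1+\|\tilde w\|_1\big)\Big)\|w-\tilde w\|.$$

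Here $C$ is independent of $\nu$, and $C_\nu$ is independent of $L_0$ and $J$.

Choose $\nu$ with $C\nu\le\sigma/12$, and then $\Theta\ge\max(1,12C_\nu)$. We have $e^{\Theta s_*}=h^{-\Theta L_0}$. Given $L_0$, take $J\geq20$ so large that $h^{J/2-\Theta L_0}\le h\Lambda^{-2d}$.

By (10), the map sending $w$ to the solution with right side $f(w)$ has Lipschitz constant at most $\frac14+o(1)$ on the ball $[w]\le h^{J/2}$. It sends $0$ to an element of size $O(h^{J-8})$. It therefore has a real fixed point, and

$$\sup_s\|w\|\le h^{J/2-\Theta L_0}.$$

Since $\tau\ge\Lambda^{-1}$, a large $J$ makes any given Sobolev norm of $w$ smaller than any given power of $h$. Thus

$$U=\bar U+\delta\,\Gamma W^{-1}(Z^a+w)$$

solves (1) on $[0,t_*]\times\mathbb R^d$, where $t_*=\varepsilon s_*\to0$. The equation gives smoothness in time.

### Step 4: conclusion

At $t=0$ we have $w=0$ and $|\mathcal E|\le h^{L_0\operatorname{Re}\lambda}e^{-|y|^2}$ for real $x$. Hence

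$$\|U(0)-\bar U(0)\|_{H^N}\le C\Lambda^Nh^{L_0\operatorname{Re}\lambda}.\tag{11}$$

Also $p_1-\bar p_1$ is $\delta$ times the $p_1$ component of $Z^a+w$, whose leading term is $2\operatorname{Re}\mathcal E$.

For (a), choose $|A|=1$ with $i\mathcal E(t_*,0)=1$. Then

$$\omega\cdot\nabla p_1(t_*,0)=(2+o(1))\,\delta\Lambda=(2+o(1))\,h^{-3}.$$

For each $N$, choose $L_0$ so that (11) tends to zero, and take a diagonal sequence.

For (b), take $A=\Lambda^{-m}$. The spatial derivatives of $U$ up to order $m$ are then bounded, and the equation bounds the others. Moreover

$$\|U(t_*)-\bar U(t_*)\|_{L^1(B(0,1))}\ge c\,\delta\Lambda^{-m}h^{3d}.$$

This power of $h$ does not depend on $L_0$. Taking $L_0$ large in (11) proves (b). ∎

**Proof of Corollary 5.** (a) Shrink the neighbourhood so that all its data have grazing points. Suppose they all have solutions. By Baire's theorem, one of the closed sets $\mathcal F_n$ of Section 5 has an interior point in this neighbourhood, for the $H^\infty$ topology.

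Band-limited functions are dense in $H^\infty$, so this point can be taken uniformly analytic. Theorem 4(a) then gives a datum in $\mathcal F_n$ with a smooth solution whose Lipschitz norm exceeds the bound defining $\mathcal F_n$ before time $1/n$. That datum has two different solutions.

(b) Take $U^n$ from Theorem 4(b) with $\theta=p/q$, and define $\Delta x$ by $\Delta x^q=\|U^n(0)-\bar U(0)\|_{H^N}$. The input $\bar U(0)$ is admissible for both solutions. The error bound would give $\|U^n(t_n)-\bar U(t_n)\|_{L^1(B(0,1))}=O(\Delta x^p)$, a contradiction. ∎

## 7. Proof of Theorem 6

**(a)** We use the following standard theorem [18, Ch. 16, §2]. Suppose the symbol of a quasilinear system has a positive definite symmetrizer that is smooth in the state and in the direction $\omega\in S^{d-1}$. Then $H^m$ data, $m>d/2+1$, have unique local solutions in $C_tH^m$.

In the blocks $(\alpha,V)$,

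$$\sum_j\omega_jA_j-u_I\cdot\omega=\begin{pmatrix}0&0\\ b&\mathsf M\end{pmatrix},$$

where $\mathsf M$ is symmetrized by the Euler symmetrizers. We claim that $b=\mathsf M\mathsf n$ with $\mathsf n(U,\omega)$ smooth on subsonic states.

On the components $(p_k,\omega\cdot u_k)$, the matrix $\mathsf M$ has determinant $(w_k\cdot\omega)^2-c_k^2\ne0$. On the remaining components it is multiplication by $w_k\cdot\omega$. By (1), $b$ has no transverse velocity component, and its $\eta_k$ component is a smooth multiple of $w_k\cdot\omega$. This proves the claim.

The smooth change $V\mapsto V+\mathsf n\alpha$ makes the symbol block diagonal, which gives the symmetrizer.

**(b)** Let $\mathcal F_n'$ be the set of data having a solution on $[0,1/n]$ with values in $\Omega_n$ and $H^m$ norm at most $n$. It is closed by weak compactness. Suppose it has an interior point $U_0$ that is supersonic at $0$. Adding a small constant, we may assume $J_1\ne0$ at $U_*=U_0(0)$.

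There is $c>0$ such that, for every $f\in C_c^\infty(\mathbb R^d)$ with $\|\nabla^mf\|_{L^2}\le c$, the data $U_0+\Lambda^{d/2-m}f(\Lambda x)$ lie in $\mathcal F_n'$ for large $\Lambda$. Let $U^\Lambda$ be corresponding solutions and let $|\gamma|=m$. By Moser's commutator estimate,

$$\Big(\partial_t+\sum_jA_j(U^\Lambda)\partial_j\Big)\partial^\gamma U^\Lambda$$

is bounded in $L^\infty_tL^2$. The $U^\Lambda$ are uniformly Lipschitz. Hence a subsequence of $\Lambda^{-d/2}(\partial^\gamma U^\Lambda)(t/\Lambda,x/\Lambda)$ converges weakly to the solution of the constant-coefficient system frozen at $U_*$, with datum $\partial^\gamma f$. Its $L^2$ norm is at most $n$ for all $t\geq0$.

As $f$ is arbitrary, Plancherel's theorem gives

$$\sup_{t\ge0,\ \xi}\Big|\exp\Big(-it\sum_j\xi_jA_j(U_*)\Big)\Big|<\infty.$$

Since $d\ge2$, there is a unit vector $\omega$ with $w_1\cdot\omega=c_1$. For $\xi=\omega$, after removing the factor $e^{-itu_I\cdot\omega}$, the coordinates $a,\pi$ of Section 4.2 satisfy $\dot a=0$ and $\dot\pi=-i\mathsf b\,a$, with $\mathsf b\ne0$. So $\pi$ is unbounded, a contradiction.

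**(c)** Put $\chi=\partial_x\alpha/(\alpha_2\rho_2)$. Both $\partial_x\alpha$ and $\alpha_2\rho_2$ solve the continuity equation with velocity $u_2$, so $D_2\chi=0$.

Add this equation to (1), and replace $\partial_x\alpha$ by $\alpha_2\rho_2\chi$ in the equations for $V_1,V_2$. The extended system has a block diagonal, Friedrichs symmetrizable principal part. It therefore has a unique local $H^m$ solution.

For this solution, $\partial_x\alpha$ and $\alpha_2\rho_2\chi$ solve the same continuity equation with the same datum, so they coincide. Hence the solution satisfies (1), and $\alpha\in C_tH^{m+1}$. Conversely, every solution of (1) in the stated class solves the extended system, which gives uniqueness. ∎

## 8. What remains open

For $C^\infty$ data, Corollary 5(a) shows that existence or uniqueness fails, but not which. In class (BN) with $d=2$, I have not shown that grazing points persist under perturbation. The results concern Lipschitz or smoother solutions of inviscid models with algebraic closures. They do not address discontinuous solutions, viscous or capillary terms, or data whose maximal slip is exactly sonic.
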